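\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\sells}{\textsf{SELLS}}
\newcommand{\sell}{\textsf{SELL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\botA}{\bot_{\cA}}
\newcommand{\topA}{\top_{\!\cA}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\limp}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\bigwith}{\mathop{\mbox{\Large\&}}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\tell}[1]{\mathbf{tell}(#1)}
\newcommand{\ask}[2]{\mathbf{ask}\ #1\ \mathbf{then}\ #2}
\newcommand{\local}[2]{(\mathbf{local}\ #1)\,#2}
\newcommand{\hole}{\mathit{hole}}
\newcommand{\step}[2]{\xrightarrow{#1/#2}}
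\newcommand{\lequiv}{\dashv\vdash}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\preb}{\sqsubseteq_{\mathrm{b}}}
\newcommand{\pred}{\sqsubseteq_{\Delta}}

\title{Full Abstraction for Soft Concurrent Constraint Programming\\ in Subexponential Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In soft concurrent constraint programming, agents tell and ask constraints that carry a preference level from a c-semiring. Pimentel, Olarte and Nigam encoded these agents in a linear logic with subexponentials, \sells, and showed that provability determines the outputs of a process. We strengthen this adequacy theorem to full abstraction: provability determines when one process can reproduce the outputs of another in every context. The result holds for every c-semiring and covers choice, local variables and recursion. Contexts may extend the constraint system. The comparison with a process $Q$ reduces to a single sequent if $Q$ is free of recursion or free of local variables. In general, a formula that characterizes $Q$ exists if and only if $Q$ is equivalent to a recursion-free process. We also treat contexts that are confined to a fixed constraint system. For them the preorder is the inclusion of provable traces, and we show that no effective proof system captures it by single sequents, even in the absence of recursion and choice.
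\end{abstract}

\noindent\textbf{Keywords:} Concurrent Constraint Programming, Linear Logic, Soft Constraints, Full Abstraction

\section{Introduction}

A logical reading of a programming language should tell us when one program can replace another. For concurrent constraint programming (CCP) \citep{SRP91}, the readings in linear logic answer a narrower question: which constraints can a given program produce \citep{FRS01,NOP13}? The same is true for soft constraints \citep{BMR06}, which carry a level such as a probability or a cost. \citet{PON14} represent levels by subexponentials and introduce the logic \sells, whose promotion rule multiplies levels. Their adequacy theorem says that a process $P$ can output $c$ if and only if its encoding $\enc{P}$ proves $c\otimes\top$.

The natural strengthening of adequacy is full abstraction. Write $Q\pre P$ if, in every context, each output of $Q$ is also an output of $P$. Provability between encodings is sound for this preorder but not complete, as \citet{Hae11} observed for linear CCP. Later work on the subexponential encodings added modalities and focusing \citep{OPN15} and tightened the match between proofs and executions \citep{OP17}. It does not characterize the preorder.

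This paper gives such a characterization. We attach a formula $T_\pi$ to each finite path $\pi$ of $Q$ and prove that $Q\pre P$ if and only if $\enc{P}$ proves every $T_\pi$. If $Q$ does not combine recursion with local variables, finitely many of these formulas suffice. Their conjunction $\chi(Q)$ is then a fully abstract encoding: for two such processes, $Q\pre P$ if and only if $\chi(P)$ proves $\chi(Q)$. The sequent of the adequacy theorem is the case $Q=\tell{c}$. The contexts in this result may tell rules or, equivalently, add non-logical axioms.

One would like more: a single sequent for every $Q$, also when contexts cannot change the constraint system. We show that both parts of this wish fail, and not because of our choice of encoding or logic. We also determine exactly which processes are characterized by a formula under $\pre$.

\medskip\noindent\textbf{Organization.} Section~\ref{sec:ccp} presents the constraints, the processes and the preorders. Section~\ref{sec:fa} extends adequacy to constraints with soft rules (Theorem~\ref{thm:adeq}), establishes full abstraction (Theorem~\ref{thm:fa} and Corollary~\ref{cor:chi}) and treats fixed constraint systems (Theorem~\ref{thm:closed}). Section~\ref{sec:limits} identifies the processes that have a characteristic formula (Theorem~\ref{thm:exact}) and gives the impossibility results (Theorem~\ref{thm:nore}). Section~\ref{sec:concl} discusses related work. The proofs of the theorems are in the Appendix.

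\section{Soft Concurrent Constraint Programming}\label{sec:ccp}

\subsection{Soft constraints as formulas}

Fix a c-semiring $\langle\cA,+,\times,\botA,\topA\rangle$ \citep{BMR97}, whose elements we call \emph{levels}. We use only the following facts about it. The relation $a\le b$, defined by $a+b=b$, is a partial order with least element $\botA$ and greatest element $\topA$. The product is associative, commutative and monotone, with unit $\topA$. Two examples are the fuzzy semiring $\langle[0,1],\max,\min,0,1\rangle$ and the probabilistic semiring $\langle[0,1],\max,\times,0,1\rangle$.

Formulas of \sells\ are built from first-order atoms with $\one,\top,\otimes,\with,\limp,\exists,\forall$ and a subexponential $!^a$ for each level $a$. The rules are those of intuitionistic linear logic, with dereliction, weakening and contraction for every $!^a$, and with the promotion rule
\[
\frac{!^{a_1}F_1,\dots,!^{a_n}F_n\longrightarrow F}{!^{a_1}F_1,\dots,!^{a_n}F_n\longrightarrow\ !^aF}
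\qquad\text{if } a\le a_1\times\dots\times a_n .
\]
The empty product is $\topA$. We write $\Theta\vdash F$ if $\Theta\longrightarrow F$ is provable. We rely on one result about this system: \emph{every sequent provable with cut has a cut-free proof} \citep[Theorem~3]{PON14}. As usual, initial sequents can be taken atomic, and provability is preserved when terms are substituted for variables or formulas for predicate symbols. We abbreviate $!^aF$ by $[F]_a$. In subscripts, $\bot$ and $\top$ stand for $\botA$ and $\topA$.

\begin{definition}[Constraints]
\emph{Constraints} $c,d$ and \emph{statements} $S$ are given by
\[
c,d::=\one\mid c\otimes d\mid\exists x.c\mid[S]_a
\qquad\qquad
S::=A\mid c\mid\forall\vec x(c\limp d),
\]
where $A$ is an atom and $\vec x$ may be empty. A constraint $[\forall\vec x(c\limp d)]_a$ is a \emph{soft rule}. A constraint system is given by a finite set $\Delta$ of closed soft rules of level $\topA$, its \emph{axioms}. The constraint $d$ \emph{entails} $c$ if $\Delta,d\vdash c$.

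A constraint is \emph{basic} if it is built with $\one,\otimes,\exists$ from formulas $[A]_a$ and $[\,[A_1]_a\otimes\dots\otimes[A_n]_a]_a$. An axiom is basic if its two sides are.
\end{definition}

The basic constraints and axioms are those of \citet{PON14}. We additionally allow agents to tell and ask soft rules.

\begin{lemma}\label{lem:con}
Every constraint satisfies $c\lequiv[c]_\bot$, and constraints can be weakened and contracted on the left. Let $\Sigma$ be a multiset of constraints in which $\vec x$ is not free. Then:
\begin{enumerate}
\item $\Sigma,d\vdash c$ if and only if $\Sigma\vdash[\forall\vec x(d\limp c)]_\bot$;
\item if $\vec x$ is not free in $F$, then $\Sigma,d\vdash F$ if and only if $\Sigma,\exists\vec x.d\vdash F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left rules for $\one,\otimes,\exists$ decompose $\Sigma$ into banged formulas, from which the right rules rebuild the conjunction of $\Sigma$. Promotion to $\botA$ is allowed in every banged context. Hence $\Sigma\vdash F$ implies $\Sigma\vdash[F]_\bot$, and dereliction gives the converse. In particular $c\lequiv[c]_\bot$, so a cut transfers the structural rules to $c$. The two equivalences now follow from cut and the rules for $\forall,\limp,\exists$.
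\end{proof}

\subsection{The language of processes}

\begin{definition}[Processes]
Processes are given by
\[
P,Q::=\tell{c}\ \mid\ \sum_{i\in I}\ask{c_i}{P_i}\ \mid\ P\parallel Q\ \mid\ \local{x}{P}\ \mid\ p(\vec x),
\]
with $I$ finite and non-empty. A finite set $\Psi$ contains one definition $p(\vec y)\triangleq P$ for each process name in use, and the free variables of $P$ are among $\vec y$. Process names do not occur in constraints.
\end{definition}

A process is \emph{recursion-free} if no name that it can reach calls itself, directly or indirectly. It is \emph{hiding-free} if $\mathbf{local}$ occurs neither in it nor in a definition that it can reach. Processes and definitions are \emph{basic} if all their constraints are.

We identify $P\parallel Q$ with the multiset $P,Q$. It is convenient to label each step by the constraint it needs and the constraint it adds:
\[
\begin{array}{l@{\qquad}l}
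\tell{d},\Gamma\step{\one}{d}\Gamma &
\sum_{i}\ask{c_i}{P_i},\Gamma\step{c_j}{\one}P_j,\Gamma\\[4pt]
\local{x}{P},\Gamma\step{\one}{\one}P[z/x],\Gamma &
p(\vec z),\Gamma\step{\one}{\one}P[\vec z/\vec y],\Gamma\quad\text{if }p(\vec y)\triangleq P .
\end{array}
\]
The third step \emph{creates} the variable $z$. A \emph{path} of $\Gamma$ is a finite sequence of steps starting from $\Gamma$. We record it as
\[
\pi=(\vec x;\ c_1/d_1,\dots,c_n/d_n),
\]
where $\vec x$ lists the created variables. These are distinct and fresh for everything else under discussion, and we rename them freely. We write $d_{<i}$ for $d_1\otimes\dots\otimes d_{i-1}$ (which is $\one$ if $i=1$), and use $d_{\le i}$ and similar notation in the same way.

\begin{definition}[Outputs]
The path $\pi$ is a \emph{run from the store $s$} if $\Delta,s,d_{<i}\vdash c_i$ for all $i$. We write $(\Gamma;s)\Downarrow c$ if $\Gamma$ has such a run with $\Delta,s,d_{\le n}\vdash c$. If $s=\one$ we write $\Gamma\Downarrow c$.
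\end{definition}

This is the observable of \citet{PON14}. The created variables do not occur in $c$, so by Lemma~\ref{lem:con} it makes no difference whether they are quantified in the final store.

\subsection{Contexts and preorders}

Let $\vec y$ list the free variables of $P$ and $Q$, and reserve a new process name $\hole$.

\begin{definition}[Contextual preorders]
A \emph{context} $C$ consists of further axioms, further definitions and an initial process. It may use new predicate symbols and may call $\hole$. The program $C[P]$ is obtained by adding the definition $\hole(\vec y)\triangleq P$. We write $Q\pre P$ if $C[Q]\Downarrow c$ implies $C[P]\Downarrow c$ for all $C$ and $c$. Two processes are \emph{equivalent} if each is below the other.

For basic $\Delta,\Psi,P,Q$, we write $Q\preb P$ if the implication holds for all basic $C$ and $c$. We write $Q\pred P$ if it holds for all basic $C$ and $c$ that add no axioms and no predicate symbols.
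\end{definition}

These are may-testing preorders \citep{DH84}. A context can guard the process, hide or identify its variables, and run any number of copies of it. Clearly $Q\pre P$ implies $Q\preb P$, which implies $Q\pred P$. The last implication is strict. With $\Delta=\emptyset$, no basic store can unblock $\local{x}{\ask{[r(x)]_\bot}{\tell{[q]_\bot}}}$, whereas the axiom $[\forall x(\one\limp[r(x)]_\bot)]_\top$ does.

\section{The Contextual Preorder as Provability}\label{sec:fa}

\subsection{Logical reading of processes}

\begin{definition}[Encoding]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\enc{\tell{c}}=c & \enc{P\parallel Q}=\enc{P}\otimes\enc{Q} & \enc{p(\vec x)}=p(\vec x)\\[3pt]
\enc{\local{x}{P}}=\exists x.\enc{P} &
\multicolumn{2}{l}{\enc{\sum_i\ask{c_i}{P_i}}=\bigwith_i(c_i\limp\enc{P_i}).}
\end{array}
\]
A definition $p(\vec y)\triangleq P$ is encoded by $[\forall\vec y(p(\vec y)\limp\enc{P})]_\top$. We write $\Omega$ for $\Delta,\enc{\Psi}$.
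\end{definition}

This is the encoding of \citet{PON14} without its three auxiliary subexponentials. They do not affect the traces that an encoded process proves (Remark~\ref{rem:markers}).

\begin{theorem}[Adequacy with soft rules]\label{thm:adeq}
$(\Gamma;s)\Downarrow c$ if and only if $\Omega,s,\enc{\Gamma}\vdash c\otimes\top$.
\end{theorem}

For basic programs this is Theorem~2 of \citet{PON14}. We need it with soft rules, and give an independent proof in Appendix~\ref{app:adeq}.\footnote{For non-idempotent semirings, the argument in Appendix A.2 of the arXiv version of \citet{PON14} starts from a lemma stating that no constraint is provable in the presence of an encoded process. As stated, that lemma fails for $\tell{c}$, whose encoding proves $c$. Our proof does not use it.}

It follows that $\Omega,\enc{P}\vdash\enc{Q}\otimes\top$ transfers outputs from $Q$ to $P$. This sequent is too strong to characterize the preorder. Take $\Delta=\emptyset$ and $P=\ask{[b]_\bot}{\tell{[q]_\bot}}$. Then $P\parallel P$ is equivalent to $P$, but one linear implication does not prove two copies of itself.

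\subsection{Traces as formulas}

A \emph{trace} is a formula of the form
\[
\langle h_1,o_1;\dots;h_m,o_m\rangle\ =\ h_1\limp\bigl(o_1\otimes(h_2\limp\cdots(h_m\limp(o_m\otimes\top))\cdots)\bigr),
\]
where the $h_j$ and $o_j$ are constraints. For $m=0$ it is $\top$. It describes a dialogue in which the environment supplies $h_1$, the process answers $o_1$, and so on. A trace is basic if its constraints are.

The labels of a path may mention private variables, which the environment cannot name. We therefore record only what the environment must contribute for each step to fire, and what it can see afterwards.

\begin{definition}[Trace of a path]
For $\pi=(\vec x;c_1/d_1,\dots,c_n/d_n)$, put
\[
h^\pi_i=[\forall\vec x(d_{<i}\limp c_i)]_\bot,\qquad o^\pi_i=\exists\vec x.d_{\le i},\qquad
T_\pi=\langle h^\pi_1,o^\pi_1;\dots;h^\pi_n,o^\pi_n\rangle .
\]
\end{definition}

By Lemma~\ref{lem:con}, $h^\pi_i$ is the weakest constraint without $\vec x$ that enables step $i$. Its level is $\botA$ because the store that supplies it may contain information of any level.

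\begin{theorem}[Full abstraction]\label{thm:fa}
For every c-semiring, every constraint system and all processes $P,Q$, the following are equivalent.
\begin{enumerate}
\item $Q\pre P$.
\item $Q\parallel R\Downarrow c$ implies $P\parallel R\Downarrow c$, for all $R$ and $c$.
\item $\Omega,\enc{P}\vdash T_\pi$ for every path $\pi$ of $Q$.
\item For every path $\pi$ of $Q$ there is a path $\rho$ of $P$ with $\Delta,T_\rho\vdash T_\pi$.
\end{enumerate}
If $\Delta,\Psi,P,Q$ are basic, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{4}
\item $Q\preb P$.
\end{enumerate}
\end{theorem}

Item 5 mentions only the language of \citet{PON14}. Thus soft rules are needed to write down the traces, but they add no observational power to basic contexts that can declare axioms.

Often finitely many traces suffice. The \emph{reduct} $\bar\pi$ of a path is obtained by deleting every label that is $\one/\one$ or repeats an earlier label. Define $T_{\bar\pi}$ by the same formulas as above. It is equivalent to $T_\pi$ (Lemma~\ref{lem:reduct}). Call $Q$ \emph{bounded} if there is a bound on the number of variables created by its paths. Recursion-free processes and hiding-free processes are bounded. The labels of a bounded process are instances of finitely many constraints by finitely many variables, up to renaming. Hence it has finitely many reducts, and we can define
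\[
\chi(Q)=\bigwith_{\bar\pi}T_{\bar\pi},
\]
where $\bar\pi$ ranges over them.

\begin{corollary}[A fully abstract encoding]\label{cor:chi}
If $Q$ is bounded and $P$ is arbitrary, then
\[
Q\pre P\quad\text{if and only if}\quad\Omega,\enc{P}\vdash\chi(Q).
\]
If $P$ is bounded too, these are equivalent to $\Delta,\chi(P)\vdash\chi(Q)$.
\end{corollary}
\begin{proof}
The first claim is item 3 of Theorem~\ref{thm:fa}. Item 4 gives $\Delta,\chi(P)\vdash\chi(Q)$ when $Q\pre P$. For the converse, cut with $\Omega,\enc{P}\vdash\chi(P)$, which holds because $P\pre P$.
\end{proof}

Note that $\chi(\tell{c})$ is equivalent to $c\otimes\top$, the goal in the adequacy theorem.

\begin{example}
Let $\Delta=\emptyset$ and $c(x)=[\,[r(x)]_{0.3}\otimes[b]_{0.3}]_{0.3}$, and consider
\begin{align*}
P&=\local{x}{\bigl(\tell{[r(x)]_{0.7}}\parallel\ask{c(x)}{\tell{[q]_1}}\bigr)},\\
Q_a&=\tell{\exists x.[r(x)]_{0.7}}\parallel\ask{[b]_a}{\tell{[q]_1}}.
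\end{align*}
After its first tell, $P$ needs the hypothesis $h=[\forall x([r(x)]_{0.7}\limp c(x))]_0$ to continue. In the probabilistic semiring, $[b]_{0.5}\vdash h$ because $0.7\times0.5\ge0.3$, and one obtains $Q_{0.5}\pre P$. But $Q_{0.4}\not\pre P$, since $0.7\times0.4<0.3$. In the fuzzy semiring $[b]_{0.4}\vdash h$, and $Q_{0.4}\pre P$ does hold.
\end{example}

\subsection{Fixed constraint systems}

If contexts can use neither soft rules nor new axioms, they may be unable to supply $h^\pi_i$ without supplying more. The logic still determines the preorder, now through the basic traces.

\begin{theorem}[Full abstraction for a fixed constraint system]\label{thm:closed}
Let $\Delta,\Psi,P,Q$ be basic. Then $Q\pred P$ if and only if
\[
\Omega,\enc{Q\theta}\vdash T\quad\text{implies}\quad\Omega,\enc{P\theta}\vdash T
\]
for every basic trace $T$ and every substitution $\theta$ of variables for variables. If $Q$ is hiding-free, then $Q\pred P$ if and only if $\Omega,\enc{P}\vdash\chi(Q)$.
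\end{theorem}

Theorems~\ref{thm:fa} and~\ref{thm:closed} are proved in Appendix~\ref{app:fa}.

\section{The Limits of Single Sequents}\label{sec:limits}

A formula $F$ \emph{characterizes} $Q$ if, for all $\Psi'\supseteq\Psi$ and all $P$ over $\Psi'$,
\[
Q\pre P\quad\text{if and only if}\quad\Delta,\enc{\Psi'},\enc{P}\vdash F.
\]
The notion for $\pred$ is the same, with $P$ and $\Psi'$ basic. Here $F$ is any formula of \sells. It need not be built from traces.

\subsection{Processes with a characteristic formula}

Corollary~\ref{cor:chi} already covers, up to equivalence, every process that has such a formula.

\begin{theorem}[Characteristic formulas]\label{thm:exact}
A process is characterized by some formula under $\pre$ if and only if it is equivalent to a recursion-free process.
\end{theorem}

\subsection{Other encodings and other logics}

One might hope to go further by changing the encoding of $P$, or the logic itself. The next result excludes this. We call a process \emph{simple} if it is basic and its constraints use only the level $\botA$.

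\begin{theorem}[Impossibility]\label{thm:nore}
The following hold for every c-semiring.
\begin{enumerate}
\item With $\Delta=\emptyset$, there is a simple process $Q$ such that the simple processes $P$ (given with their definitions) that satisfy $Q\pre P$ do not form a recursively enumerable set. The same holds for $\pred$.
\item There are a constraint system $\Delta$ with one basic axiom and a simple process $Q$ without calls or choices, such that the simple processes $P$ without calls or choices that satisfy $Q\pred P$ do not form a recursively enumerable set.
\end{enumerate}
In each case no formula characterizes $Q$. Moreover, no computable translation reduces the comparison with $Q$ to provability in a system whose theorems are recursively enumerable.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:limits}. The table shows whether all basic processes of a given class have characteristic formulas, in all basic constraint systems.
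\begin{center}
\begin{tabular}{l|cc}
 & $\pre$ (equivalently, $\preb$) & $\pred$\\\hline
recursion, no local variables & yes & yes\\
local variables, no recursion & yes & no\\
both & no & no
\end{tabular}
\end{center}

\section{Concluding Remarks}\label{sec:concl}

Provability in \sells\ determines the contextual preorder of soft CCP, and a single sequent does so exactly for the processes that are recursion-free up to equivalence. The proofs use little of the semiring. They need cut-elimination, unrestricted promotion to $\botA$, and the fact that formulas of level $\topA$ never obstruct a promotion. They therefore apply as well to \sell\ \citep{DJS93} over the same order, where the product in the promotion rule is replaced by the greatest lower bound.

\paragraph{Related Work}
The logic, the basic constraints and the encoding $\enc{\cdot}$ are due to \citet{PON14}, who build on \citet{FRS01} and \citet{NOP13}. \citet{OPN15} extend the framework with spatial and temporal modalities and give a focused system. \citet{OP17} match focused proofs with executions. These results concern the executions of one program.

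The closest work on comparing programs is by \citet{Hae11}. He proves that logical equivalence implies may-testing equivalence in linear CCP, and shows that the converse fails. \citet{DCS12} identify the logical preorder of a propositional fragment of linear logic with a contextual preorder. Their preorder is required to preserve partitions of the state, and their calculus has no hiding. We keep the testing preorder and change the formula on the right of the sequent. The use of linear logic formulas to observe traces goes back to \citet{Mil92}, and characteristic formulas to \citet{GS86}.

Fully abstract denotational models of CCP by sequences of asks and tells were given by \citet{SRP91} and \citet{dBP91}, and our traces are the logical form of such sequences. The idea of removing a local variable by means of a weakest precondition also comes from \citet{SRP91}, whose axiomatization of finite agents assumes that the constraint system provides these preconditions. Theorem~\ref{thm:nore}(2) shows that, for our observable, an effective axiomatization is impossible without some such assumption. Its proof adapts the reduction from context-free grammars to Datalog of \citet{Shm93}. For soft CCP with local variables, \citet{BGS22} study bisimulation equivalences by operational methods.

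\paragraph{Future Work}
The formula $\chi(Q)$ enumerates interleavings and can be exponentially larger than $Q$, so a succinct version would be useful for automated provers. We do not have an analogue of Theorem~\ref{thm:exact} for $\pred$. Finally, our arguments copy constraints freely, and they do not cover linear constraints or retraction.

\appendix

\section{Adequacy Theorem}\label{app:adeq}

From now on we weaken and contract constraints and the formulas of $\Omega$ without comment. We also use \emph{classical soundness}. Erase the bangs, and read $\otimes$ and $\with$ as conjunction, $\limp$ as implication, and $\one$ and $\top$ as truth. Then every provable sequent becomes classically valid.

\subsection{From runs to proofs}

\begin{lemma}[Replay]\label{lem:replay}
Let $\Gamma\step{c}{d}\Gamma'$, and let $\Sigma$ be a multiset of constraints with $\Delta,\Sigma\vdash c$. Suppose that the created variable, if any, is not free in $\Sigma,\Theta,G$. If $\Omega,\Sigma,d,\Theta,\enc{\Gamma'}\vdash G$, then $\Omega,\Sigma,\Theta,\enc{\Gamma}\vdash G$.
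\end{lemma}
\begin{proof}
For a tell, the two sequents are the same. For a sum, apply $\with_L$ and then $\limp_L$, sending copies of $\Delta$ and $\Sigma$ to the left premise. For a local process, apply $\exists_L$. For a call, copy and derelict its definition, and apply $\forall_L$ and $\limp_L$. Parallel compositions are split by $\otimes_L$.
\end{proof}

If $(\Gamma;s)\Downarrow c$, replay the run and finish with $\otimes_R$ and $\top_R$. This proves one direction of Theorem~\ref{thm:adeq}.

\subsection{From proofs to runs}

A \emph{definition formula} is the encoding of a definition, or a formula obtained from it by removing the bang and instantiating some or all of the leading quantifiers.

\begin{lemma}\label{lem:erase}
Let $D$ consist of definition formulas, and suppose that no process name occurs in $\Sigma$ or $F$. If $\Sigma,D\vdash F$, then $\Sigma\vdash F$.
\end{lemma}
\begin{proof}
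Take a cut-free proof. Its sequents have the same form as the last one, up to the first application of $\limp_L$ to a definition formula. The left premise of that application would be $\Sigma',D'\longrightarrow p(\vec t)$. This sequent is classically false when calls are false and all other atoms are true, so there is no such application. We can therefore erase the definition formulas throughout. Promotions remain correct, because the erased formulas have level $\topA$.
\end{proof}

For statements $\Sigma=S_1,\dots,S_n$, write $\Sigma\Vdash F$ if $[S_1]_\bot,\dots,[S_n]_\bot\vdash F$. By Lemma~\ref{lem:con}, this relation is reflexive, monotone and transitive. It contains $\vdash$, and agrees with $\vdash$ when $\Sigma$ consists of constraints. The next lemma, applied with $\Sigma=\Delta,s$, gives the other direction of Theorem~\ref{thm:adeq}.

\begin{lemma}
Suppose that $\Sigma,D,\enc{\Gamma}\vdash G$, where $\Sigma$ consists of statements, $D$ consists of definition formulas, and $G$ is $c$, $c\otimes\top$ or a call $p(\vec t)$. Then $\Gamma$ has a path $(\vec x;c_1/d_1,\dots,c_n/d_n)$ such that $\Sigma,d_{<i}\Vdash c_i$ for all $i$. In the first two cases $\Sigma,d_{\le n}\Vdash c$. In the third case the path ends in a multiset that contains $p(\vec t)$.
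\end{lemma}
\begin{proof}
We use induction on a cut-free proof with atomic initial sequents, for all ways of presenting its left-hand side as $\Sigma,D,\enc{\Gamma}$. We may assume that no member of $\Gamma$ is a tell. Indeed, the encoding of $\tell{d}$ can be counted in $\Sigma$ if we start the path with the step $\one/d$. Consider the last rule.

\emph{Initial sequent or $\one_R$.} Take the empty path. In an initial sequent $G$ is a call, so the atom on the left belongs to $\Gamma$.

\emph{$\exists_R$ or $\otimes_R$.} For $\exists_R$, keep the path of the premise. For $\otimes_R$ with goal $c\otimes\top$, keep the path of the left premise. For $\otimes_R$ with a constraint as goal, concatenate the two paths. They belong to disjoint parts of $\Gamma$, and $\Vdash$ is monotone.

\emph{Promotion.} All formulas on the left are banged, so $\Gamma$ is empty. Lemma~\ref{lem:erase} gives $\Sigma\vdash G$. Take the empty path.

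\emph{A rule on $\Sigma$ or $D$, other than $\limp_L$.} Keep the path of the premise. Except for $\exists_L$, each statement of the premise follows under $\Vdash$ from $\Sigma$, and transitivity applies. For $\exists_L$, the eigenvariable is not free in $\Gamma$ or $G$. It therefore does not occur in the labels of the path, and Lemma~\ref{lem:con}(2) applies.

\emph{A rule on $\enc{\Gamma}$, other than $\limp_L$.} The rule $\otimes_L$ splits a parallel composition, and $\with_L$ discards summands. In both cases the steps of the premise are available in $\Gamma$. For $\exists_L$, start the path by creating the eigenvariable.

\emph{$\limp_L$.} The goal of the left premise is a constraint or a call. Let $\pi_1$ be the path given by that premise, and let $e$ be the conjunction of its outputs. There are three cases.
\begin{itemize}
\item The principal formula is a statement $c'\limp d'$. Then $\Sigma,e\Vdash c'$, so $\Sigma,e\Vdash d'$. Follow $\pi_1$ by the path of the right premise, and remove the hypothesis $d'$ by transitivity.
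\item It is the encoding of $\ask{c'}{P}$. Then $\Sigma,e\Vdash c'$. Follow $\pi_1$ by the step $c'/\one$ and then by the path of the right premise.
\item It is a definition formula $p(\vec u)\limp\enc{P}[\vec u/\vec y]$. Then $\pi_1$ reaches the call $p(\vec u)$. In particular the terms $\vec u$ are variables, so $P[\vec u/\vec y]$ is a process and the induction hypothesis applies to the right premise. Follow $\pi_1$ by the unfolding of the call and then by the path of that premise.\qedhere
\end{itemize}
\end{proof}

\section{Full Abstraction}\label{app:fa}

\subsection{Properties of traces}

\begin{lemma}[Matching]\label{lem:match}
Let $T=\langle h_1,o_1;\dots;h_n,o_n\rangle$ and $T'=\langle h'_1,o'_1;\dots;h'_m,o'_m\rangle$, and let $\Sigma$ consist of constraints. Suppose that $0\le k_1\le\dots\le k_m\le n$ and that, for every $j$,
\[
\Sigma,h'_{\le j},o_{<i}\vdash h_i\quad(i\le k_j),\qquad\qquad \Sigma,h'_{\le j},o_{\le k_j}\vdash o'_j .
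\]
Then $\Sigma,T\vdash T'$.
\end{lemma}
\begin{proof}
Put $k_0=0$ and build the proof upwards in $m$ stages. At stage $j$, assume $h'_j$ by $\limp_R$. For $i=k_{j-1}+1,\dots,k_j$, apply $\limp_L$ and $\otimes_L$ to what remains of $T$, proving $h_i$ and obtaining $o_i$. Then apply $\otimes_R$, proving $o'_j$ from copies of the constraints. After the last stage apply $\top_R$.
\end{proof}

\begin{lemma}\label{lem:reduct}
$T_\pi\lequiv T_{\bar\pi}$.
\end{lemma}
\begin{proof}
Let $i_1<\dots<i_m$ be the retained positions, and let $r(i)$ be the number of them that are at most $i$. A deleted step tells nothing new. Hence $h^\pi_{i_l}\lequiv h^{\bar\pi}_l$ and $o^\pi_i\lequiv o^{\bar\pi}_{r(i)}$, where $o^{\bar\pi}_0=\one$. If position $i$ is deleted, then $h^\pi_i$ is provable outright or follows from $h^\pi_{i'}$, where $i'$ is the first occurrence of the same label. Lemma~\ref{lem:match} with $k_l=i_l$ gives $T_\pi\vdash T_{\bar\pi}$, and with $k_i=r(i)$ it gives the converse.
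\end{proof}

\begin{lemma}\label{lem:own}
If $\pi$ is a path of $P$, then $\Omega,\enc{P}\vdash T_\pi$.
\end{lemma}
\begin{proof}
At stage $i$ the left-hand side contains $d_{<i}$ and the encoding of the processes reached after $i-1$ steps. Assume $h^\pi_i$ by $\limp_R$. Since $h^\pi_i,d_{<i}\vdash c_i$, we can replay step $i$ by Lemma~\ref{lem:replay}. A variable created by this step is not yet free in the sequent, because $\vec x$ is bound in $T_\pi$. Now apply $\otimes_R$, using $d_{\le i}\vdash o^\pi_i$. After the last stage apply $\top_R$.
\end{proof}

The \emph{tester} of $T=\langle h_1,o_1;\dots;h_m,o_m\rangle$ is $R_T=R_1$, where
\[
R_j=\tell{h_j}\parallel\ask{o_j}{R_{j+1}}\quad(j\le m),\qquad R_{m+1}=\tell{\one}.
\]
It is basic if $T$ is.

\begin{lemma}[Testing]\label{lem:test}
The following are equivalent:
\textup{(a)} $\Omega,\enc{P}\vdash T$;
\textup{(b)} $P\parallel R_T\Downarrow o_{\le m}$;
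\textup{(c)} $\Delta,T_\rho\vdash T$ for some path $\rho$ of $P$.
\end{lemma}
\begin{proof}
(a)$\Rightarrow$(b). We have $T,\enc{R_T}\vdash o_{\le m}\otimes\top$: alternately give $h_j$ to $T$ and a copy of $o_j$ to the tester. Cut with (a) and apply Theorem~\ref{thm:adeq}.

(b)$\Rightarrow$(c). In the given run, the steps of $P$ and its descendants form a path $\rho=(\vec x;c_1/d_1,\dots,c_n/d_n)$, and $\vec x$ does not occur in $T$. Let $k_j$ be the number of these steps that precede the $j$-th ask of the tester, with $k_j=n$ if that ask never fires. Until it fires, the tester has told at most $h_1,\dots,h_j$. Therefore
\[
\Delta,h_{\le j},d_{<i}\vdash c_i\quad(i\le k_j),\qquad\qquad\Delta,h_{\le j},d_{\le k_j}\vdash o_j .
\]
The second sequent holds because either the $j$-th ask fires, or it never does and the final store entails $o_{\le m}$. By Lemma~\ref{lem:con}, these sequents give the hypotheses of Lemma~\ref{lem:match} for $\Delta,T_\rho\vdash T$.

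(c)$\Rightarrow$(a). Cut with Lemma~\ref{lem:own}.
\end{proof}

\begin{remark}\label{rem:markers}
\citet{PON14} put linear subexponentials in front of processes and calls, and a separate unbounded one in front of definitions. Their labels are incomparable with the levels, so a formula that carries one blocks promotion to any level. Erasing the linear ones and changing the third to $!^{\topA}$ therefore turns a cut-free proof for their encoding into a proof for ours. Conversely, if our encoding proves a trace, Lemma~\ref{lem:test} provides a run and the numbers $k_j$. Replaying this run proves the trace for their encoding. One derelicts each process before its step, decomposes each new constraint into banged formulas, and sends only these formulas and $\Delta$ to the premises that prove constraints.
\end{remark}

\subsection{Replacing a process in a context}

\begin{lemma}[Splitting]\label{lem:split}
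If $(Q,\Gamma;s)\Downarrow c$, then there are a path $\pi$ of $Q$ and a trace $T$ such that
\[
\Delta,T_\pi\vdash T\qquad\text{and}\qquad\Omega,s,\enc{\Gamma},T\vdash c\otimes\top .
\]
If $Q,\Gamma,s,\Psi$ are basic, so is $T$.
\end{lemma}
\begin{proof}
The run is an interleaving of a path $\pi=(\vec x;c_1/d_1,\dots,c_n/d_n)$ of $Q$ and a path of $\Gamma$, which creates variables $\vec z$. The variables created by either path do not occur in the other, nor in $s$ or $c$. Let $e_i$ be the conjunction of $s$ with the outputs of the second path that precede step $i$ of $\pi$. Put
\[
T=\langle\exists\vec z.e_1,o^\pi_1;\dots;\exists\vec z.e_n,o^\pi_n\rangle .
\]
Since $\Delta,e_i,d_{<i}\vdash c_i$, Lemma~\ref{lem:con} gives $\Delta,\exists\vec z.e_i\vdash h^\pi_i$. So $\Delta,T_\pi\vdash T$ by Lemma~\ref{lem:match} with $k_j=j$.

For the second sequent, follow the run. At step $i$ of $\pi$, apply $\limp_L$ and $\otimes_L$ to what remains of $T$, proving $\exists\vec z.e_i$ from $e_i$ and obtaining $o^\pi_i$. At a step of the other path, use Lemma~\ref{lem:replay}. The guard of that step was entailed by a store $e\otimes d_{\le k}$, where $e$ collects $s$ and the earlier outputs of that path. Neither $e$ nor the guard contains $\vec x$, so the guard is also entailed by $e\otimes o^\pi_k$ (read $o^\pi_0$ as $\one$). The same argument proves $c$ at the end, and $\top_R$ absorbs what is left.
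\end{proof}

\begin{lemma}[Replacement]\label{lem:repl}
Let $C$ be a context. Suppose that, in the program $C[P]$,
\[
(Q\theta,\Gamma;s)\Downarrow c\quad\text{implies}\quad(P\theta,\Gamma;s)\Downarrow c
\]
for all $\Gamma,s$ and all substitutions $\theta$ of variables for variables. Then $C[Q]\Downarrow c$ implies $C[P]\Downarrow c$. If $C,\Psi,P,Q$ are basic, the hypothesis is needed only for basic $\Gamma$ and $s$.
\end{lemma}
\begin{proof}
We show by induction on the length of the run that $(\Gamma;s)\Downarrow c$ in $C[Q]$ implies $(\Gamma;s)\Downarrow c$ in $C[P]$. This is clear for the empty run. Otherwise let $\Gamma\step{c_1}{d_1}\Gamma'$ be the first step. By induction, $(\Gamma';s\otimes d_1)\Downarrow c$ in $C[P]$. If the step does not unfold $\hole$, it is also a step of $C[P]$, and we are done. If it does, then $\Gamma=\hole(\vec y\theta),\Gamma''$ and $\Gamma'=Q\theta,\Gamma''$. The hypothesis gives $(P\theta,\Gamma'';s)\Downarrow c$ in $C[P]$, and there $\Gamma$ steps to $P\theta,\Gamma''$.
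\end{proof}

\paragraph{Proof of Theorem~\ref{thm:fa}}
Item 1 implies items 2 and 5 by definition. Items 3 and 4 are equivalent by Lemma~\ref{lem:test}.

$2\Rightarrow3$. By Lemma~\ref{lem:own}, $\Omega,\enc{Q}\vdash T_\pi$. So $Q$ satisfies Lemma~\ref{lem:test}(b) for $T_\pi$. By item 2 so does $P$, and hence $\Omega,\enc{P}\vdash T_\pi$.

$3\Rightarrow1$. Let $C$ be a context, and let $\Omega'\supseteq\Omega$ consist of the axioms and encoded definitions of $C[P]$. Suppose that $(Q\theta,\Gamma;s)\Downarrow c$ in $C[P]$. Steps do not depend on the store, so each path of $Q\theta$ has the form $\pi\theta$ for a path $\pi$ of $Q$. Lemma~\ref{lem:split} thus gives $\pi$ and $T$ with
\[
\Omega',T_{\pi\theta}\vdash T\qquad\text{and}\qquad\Omega',s,\enc{\Gamma},T\vdash c\otimes\top .
\]
Since $\Omega$ is closed, applying $\theta$ to item 3 gives $\Omega,\enc{P\theta}\vdash T_{\pi\theta}$. Two cuts yield $\Omega',s,\enc{\Gamma},\enc{P\theta}\vdash c\otimes\top$. By Theorem~\ref{thm:adeq}, $(P\theta,\Gamma;s)\Downarrow c$. Now apply Lemma~\ref{lem:repl}.

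$5\Rightarrow3$. Let $\pi=(\vec x;c_1/d_1,\dots,c_n/d_n)$ be a path of $Q$. Take new predicate symbols $g_1,\dots,g_n$, and let $\Delta'$ consist of the basic axioms
\[
\bigl[\forall\vec y\,\forall\vec x\bigl([g_i(\vec y)]_\bot\otimes d_{<i}\limp c_i\bigr)\bigr]_\top\qquad(i\le n).
\]
The trace $T=\langle[g_1(\vec y)]_\bot,o^\pi_1;\dots;[g_n(\vec y)]_\bot,o^\pi_n\rangle$ is basic. By Lemma~\ref{lem:con}, $\Delta',[g_i(\vec y)]_\bot\vdash h^\pi_i$. Hence $\Delta',T_\pi\vdash T$ by Lemma~\ref{lem:match}, and so $\Omega,\Delta',\enc{Q}\vdash T$. The context with axioms $\Delta'$ and initial process $\hole(\vec y)\parallel R_T$ is basic. Item 5 and Lemma~\ref{lem:test}, for the axioms $\Delta\cup\Delta'$, therefore give
\[
\Omega,\Delta',\enc{P}\vdash T .
\]
In this sequent substitute the formula $\forall\vec x(d_{<i}\limp c_i)$ for $g_i(\vec y)$, for each $i$. Then $T$ becomes $T_\pi$, while $\Omega$ and $\enc{P}$ are unchanged. The axioms of $\Delta'$ become $[\forall\vec y\,\forall\vec x(h^\pi_i\otimes d_{<i}\limp c_i)]_\top$. These are provable from the empty context, and cutting them away leaves $\Omega,\enc{P}\vdash T_\pi$.\qed

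\paragraph{Proof of Theorem~\ref{thm:closed}}
Suppose that $Q\pred P$, and let $T$ be basic. Lemma~\ref{lem:test} and the context $\hole(\vec y\theta)\parallel R_T$ show that $\Omega,\enc{Q\theta}\vdash T$ implies $\Omega,\enc{P\theta}\vdash T$.

Conversely, assume this implication for all basic $T$ and all $\theta$. Let $C$ be a basic context without new axioms or predicate symbols, and let $(Q\theta,\Gamma;s)\Downarrow c$ in $C[P]$, with $\Gamma$ and $s$ basic. The trace $T$ of Lemma~\ref{lem:split} is basic, and $\Omega,\enc{Q\theta}\vdash T$ by Lemma~\ref{lem:own} and cut. Hence $\Omega,\enc{P\theta}\vdash T$. A cut and Theorem~\ref{thm:adeq} give $(P\theta,\Gamma;s)\Downarrow c$, and Lemma~\ref{lem:repl} applies.

Finally, let $Q$ be hiding-free, and let $\pi$ be a path of $Q$. Then $h^\pi_i=[d_{<i}\limp c_i]_\bot$ and $o^\pi_i=d_{\le i}$. By Lemma~\ref{lem:match} in both directions, with $k_j=j$, the trace $T_\pi$ is equivalent to the basic trace $\langle c_1,d_1;\dots;c_n,d_n\rangle$. So $Q\pred P$ implies item 3 of Theorem~\ref{thm:fa}. Thus $Q\pred P$ is equivalent to $Q\pre P$, and Corollary~\ref{cor:chi} concludes.\qed

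\section{Characteristic Formulas}\label{app:limits}

\paragraph{Proof of Theorem~\ref{thm:exact}}
If $Q$ is equivalent to a recursion-free $Q'$, then $\chi(Q')$ characterizes $Q$ by Corollary~\ref{cor:chi}.

Conversely, let $F$ characterize $Q$. Make copies $Q^*$ and $\Psi^*$ of $Q$ and $\Psi$ with new, \emph{starred}, process names that do not occur in $F$. Since $Q\pre Q^*$, there is a cut-free proof of
\[
\Omega,\enc{\Psi^*},\enc{Q^*}\longrightarrow F .
\]
Call an application of $\limp_L$ to a definition formula of $\Psi^*$ an \emph{unfolding}, and let $N$ be the number of unfoldings in the proof.

For each starred definition $p(\vec y)\triangleq P$, introduce new names $p^0,\dots,p^N$ with
\[
p^0(\vec y)\triangleq\tell{\one},\qquad
p^{k+1}(\vec y)\triangleq(\ask{\one}{P^k})+(\ask{\one}{p^k(\vec y)}).
\]
Here $P^k$ is $P$ with the index $k$ on every starred name. Let $\Xi$ encode these definitions. Then
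\begin{equation}\label{eq:fuel}
\Xi,p^k(\vec t)\vdash p^l(\vec t)\quad(l\le k),\qquad\qquad\Xi,p^{k+1}(\vec t)\vdash\enc{P^k}[\vec t/\vec y].
\end{equation}

Consider a subproof with $n$ unfoldings and conclusion $\Theta\longrightarrow G$. Outside the definition formulas of $\Psi^*$, a starred name in $\Theta$ never occurs under a bang or to the left of $\limp$. The goal $G$ is a starred call or contains no starred name. Let $0\le j\le N-n$. Form $\Theta'$ by deleting the definition formulas of $\Psi^*$ and giving each remaining occurrence of a starred name any index between $j+n$ and $N$. Form $G'$ by giving $G$ the index $j$ if it is a starred call. We claim that $\Xi,\Theta'\vdash G'$, and argue by induction on the subproof.
\begin{itemize}
\item For an initial sequent on a starred call, use the first part of \eqref{eq:fuel}.
\item For an unfolding of $p(\vec t)$, let the left and right subproofs contain $n_1$ and $n_2$ unfoldings, so that $n=n_1+n_2+1$. Apply the induction hypothesis on the left with $j+n_2+1$ in place of $j$. This proves $p^{j+n_2+1}(\vec t)$. Apply it on the right with $j$, giving the body of the definition the index $j+n_2$. Join the two by cuts with the second part of \eqref{eq:fuel}.
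\item Any other rule on a definition formula of $\Psi^*$ is skipped.
\item Every remaining rule is reapplied, with the same $j$ in its premises and with $\Xi$ contracted or weakened as needed. Promotions stay correct, because both $\Xi$ and the deleted banged formulas have level $\topA$.
\end{itemize}
With $j=0$ at the root we obtain $\Omega,\Xi,\enc{Q^N}\vdash F$, where $Q^N$ is $Q^*$ with the index $N$. Hence $Q\pre Q^N$. On the other hand, every path of $Q^N$ becomes a path of $Q$ when some labels $\one/\one$ are deleted. So $Q^N\pre Q$ by Lemma~\ref{lem:reduct} and item 4 of Theorem~\ref{thm:fa}. The process $Q^N$ is recursion-free.\qed

\paragraph{Proof of Theorem~\ref{thm:nore}}
Let $W$ be the set of words over $\{0,1\}$ of length at least two. Consider context-free grammars in which every production has the form $M\to XY$, with $X,Y$ terminals or nonterminals, and every nonterminal derives some word. Universality of context-free grammars over $\{0,1\}$ is undecidable \citep{HU79}, and its complement is recursively enumerable. By the usual normal form constructions, the grammars $G$ of the above form with $L(G)=W$ do not form a recursively enumerable set. Fix one such grammar $U$ with $L(U)=W$. We write $S_G$ for the start symbol of $G$, and take the nonterminals of $G$ disjoint from those of $U$.

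\smallskip\noindent\emph{Part 1.}
Take binary predicates $E_0,E_1$. For a terminal $\sigma$ and a nonterminal $M$, define
\begin{align*}
p_\sigma(u,w)&\triangleq\tell{[E_\sigma(u,w)]_\bot},\\
p_M(u,w)&\triangleq\sum_{M\to XY}\ask{\one}{\local{v}{(p_X(u,v)\parallel p_Y(v,w))}}.
\end{align*}
Put $P_G=p_{S_G}(u,w)$ and $Q=P_U$. For a word $\omega=\sigma_1\cdots\sigma_k$, let
\[
\ell_\omega=\exists v_1\dots v_{k-1}.\,[E_{\sigma_1}(u,v_1)]_\bot\otimes\dots\otimes[E_{\sigma_k}(v_{k-1},w)]_\bot .
\]
All guards are $\one$, so every path is a run. Every path of $P_G$ extends to a \emph{complete} one, which ends in the empty multiset. The final outputs $o^\rho_n$ of the complete paths are, up to logical equivalence, exactly the $\ell_\omega$ with $\omega\in L(G)$.

Suppose that $L(G)=W$, and let $\pi$ be a path of $Q$. Completing it, we find $\omega\in W$ such that $\ell_\omega\vdash o^\pi_j$ for all $j$. Let $\rho$ be a complete path of $P_G$ for $\omega$. Each $h^\rho_i$ is provable, so Lemma~\ref{lem:match}, with every $k_j$ equal to the length of $\rho$, gives $T_\rho\vdash T_\pi$. By Theorem~\ref{thm:fa}, $Q\pre P_G$.

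Suppose now that $Q\pred P_G$, and let $\omega\in W$. Since $Q\Downarrow\ell_\omega$, also $P_G\Downarrow\ell_\omega$. So $\ell_{\omega'}\vdash\ell_\omega$ for some $\omega'\in L(G)$. Apply classical soundness to the directed line from $u$ to $w$ labelled by $\omega'$. Its only walk from $u$ to $w$ spells $\omega'$, so $\omega=\omega'$. Thus $Q\pre P_G$ and $Q\pred P_G$ are both equivalent to $L(G)=W$.

\smallskip\noindent\emph{Part 2.}
Take ternary predicates $B,E$ and a nullary predicate $q$. The only axiom is
\[
\bigl[\forall m,x,y,v_1,v_2,v_3\,\bigl([B(m,x,y)]_\bot\otimes[E(v_1,x,v_2)]_\bot\otimes[E(v_2,y,v_3)]_\bot\limp[E(v_1,m,v_3)]_\bot\bigr)\bigr]_\top .
\]
Regard the terminals and nonterminals as variables, distinct from $u$ and $w$. Let $\vec M_G$ list the nonterminals of $G$, and let $d_G$ be the conjunction of the constraints $[B(M,X,Y)]_\bot$ for its productions $M\to XY$. Put
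\begin{align*}
Q&=\local{\vec M_U}{\bigl(\tell{d_U}\parallel\ask{[E(u,S_U,w)]_\bot}{\tell{[q]_\bot}}\bigr)},\\
P_G&=\local{\vec M_U,\vec M_G}{\bigl(\tell{d_U\otimes d_G}\parallel\ask{[E(u,S_G,w)]_\bot}{\tell{[q]_\bot}}\bigr)}.
\end{align*}

We first describe entailment. For a basic constraint $s$, give its bound variables distinct new names, and let $K(s)$ be the closure of its set of atoms under the axiom, read as a Datalog rule. If the atom $A$ does not contain the new names, then
\[
\Delta,s\vdash[A]_\bot\quad\text{if and only if}\quad A\in K(s).
\]
Indeed, once decomposed, $s$ proves each of its atoms at level $\botA$, and forward chaining gives the rest of $K(s)$. The converse is classical soundness in the model $K(s)$.

Now suppose that no nonterminal occurs in $s$, and let $\theta$ replace $u$, $w$ and the terminals by variables other than nonterminals. Let $d$ be $d_U$ or $d_U\otimes d_G$. Say that $\sigma_1\cdots\sigma_k$ \emph{leads from $z_0$ to $z_k$} if there are $z_1,\dots,z_{k-1}$ with $E(z_{i-1},\sigma_i\theta,z_i)\in K(s)$ for all $i$. Then $K(s\otimes d\theta)$ consists of
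\begin{itemize}
\item the atoms of $K(s)$ and of $d\theta$, and
\item the atoms $E(z,M,z')$ such that $M$ is a nonterminal of $d$ and some word derived from $M$ leads from $z$ to $z'$.
\end{itemize}
These atoms belong to the closure, by induction on derivations in the grammar. They also form a closed set. An instance of the axiom whose $B$-atom is in $K(s)$ involves no nonterminal, so it stays inside $K(s)$. An instance whose $B$-atom is in $d\theta$ concatenates two words according to a production.

Suppose that $L(G)=W$. By Theorem~\ref{thm:closed} and Lemma~\ref{lem:test}, to prove $Q\pred P_G$ it suffices to show that $Q\theta\parallel R\Downarrow c$ implies $P_G\theta\parallel R\Downarrow c$ for basic $R$. Given a run of the first process, let $P_G\theta$ begin by creating its variables and telling its productions, with the same names for $\vec M_U$ as in that run. Then let $R$ repeat its steps. If the ask of $Q\theta$ fires when $R$ has told $s$, some word of $W$ leads from $u\theta$ to $w\theta$ in $K(s)$. This word is in $L(G)$, so the ask of $P_G\theta$ can fire at the same moment. The new store always contains the old one, and hence it entails $c$ at the end.

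Conversely, suppose that $Q\pred P_G$, and let $\omega=\sigma_1\cdots\sigma_k\in W$. With distinct new variables $v_i$, put
\[
R=\tell{[E(u,\sigma_1,v_1)]_\bot\otimes\dots\otimes[E(v_{k-1},\sigma_k,w)]_\bot}.
\]
Then $Q\parallel R\Downarrow[q]_\bot$, so $P_G\parallel R\Downarrow[q]_\bot$. This requires the ask of $P_G$ to fire. The only word that leads from $u$ to $w$ is $\omega$, so $\omega\in L(G)$. Thus $Q\pred P_G$ if and only if $L(G)=W$.

\smallskip\noindent\emph{Consequences.}
In both parts $P_G$ is computable from $G$, which proves the assertion about computable translations. It remains to exclude a characteristic formula $F$, without assuming that the semiring is computable. A cut-free proof of a sequent for $P_G$ with goal $F$ uses only $\botA$, $\topA$ and the levels in $F$. Call these $a_1,\dots,a_r$. For each $i$, the set of exponent vectors with $a_i\le a_1^{n_1}\times\dots\times a_r^{n_r}$ is downward closed in $\mathbb{N}^r$. By Dickson's lemma it is decidable. So such proofs can be enumerated, and $F$ would yield an enumeration of the grammars with $L(G)=W$, which is impossible.\qed

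\end{document}
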